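\documentclass[preprint,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Interference of dissimilar photon sources beyond the square-root timing limit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Photons from a single quantum emitter can interfere with photons from an independent laser \cite{Bennett09}. When the sources run continuously, the timing jitter $\sigma$ of the detectors degrades the visibility. For an incoherently pumped two-level emitter the established optimum falls short of unity by an amount proportional to $\sigma^{1/2}$. Here we show theoretically that two passive filters, one in front of each detector, reduce the shortfall to order $\sigma^{2/3}$ with the same sources and detectors. The filters make the two ways of detecting a photon pair from the emitter cancel, whatever the moment of re-excitation. We prove that no passive linear network gives a better exponent, that our prefactor is within 1.5\% of the best possible, and that identical filters cannot improve on the exponent $1/2$. For very slow detectors we show that the best visibility tends to $\sqrt2-1$.
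\end{abstract}

\maketitle

Linking unlike nodes of a quantum network requires two-photon interference \cite{Hong87} between sources that share no history. How high a visibility can be reached once the sources and detectors have been chosen? Bennett \emph{et al.} interfered light from a quantum dot diode with a laser, and found that detector timing was the main limitation \cite{Bennett09}. Such interference has since been used for teleportation \cite{Stevenson13} and extended to sunlight \cite{Deng19}. With the intensity ratio optimized, the visibility is $M/(1+\sqrt{g})$, where $M$ is the overlap of the photons and $g$ the measured $g^{(2)}(0)$ of the emitter \cite{Padron21,Lam25}. The square root makes even a small $g$ costly. The trade-off between jitter and filtering has been analysed for photon-pair sources \cite{Tsujimoto20,Baghdasaryan26}. For single emitters, filters can reject re-excitation photons under pulsed driving \cite{Sbresny25}, and a phase-locked field can restore antibunching under coherent driving \cite{Lopez18}. Under continuous incoherent pumping, however, both jitter and filtering spoil the antibunching \cite{Lopez22}, by an amount that depends on the filter shape \cite{Kamide15}. The closest precedent for our scheme is the finding of Gonz\'alez-Tudela \emph{et al.} that oppositely detuned Lorentzian filters spoil it less than centred ones \cite{Tudela13}. For broad filters their gain is a bounded factor. Here we find filter pairs that remove the leading two-photon term altogether, and we determine the best visibility over all passive networks in the limits of fast and slow detectors.

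We take the model of Ref.~\cite{Bennett09} with no background light and perfect spatial overlap. The emitter has $g^{(1)}(\tau)=e^{-\Gamma|\tau|}$ and $g^{(2)}(\tau)=1-e^{-\lambda|\tau|}$. Here $\lambda$ is the sum of the pump and decay rates, and $\Gamma=1/\tau_{coh}\ge\lambda/2$ includes any pure dephasing. The laser is monochromatic and resonant, with a random phase. Two counts recorded as simultaneous are really separated by a Gaussian delay $\tau$ with zero mean and variance $\sigma^2$, and $\E$ denotes the average over this delay. The raw visibility is $V=1-C_\parallel/C_\perp$, where $C_\parallel$ and $C_\perp$ are the zero-delay coincidence rates for parallel and orthogonal polarisations. A bare 50/50 coupler at the best intensity ratio gives
\begin{equation}\label{old}
V_0=\frac{\E e^{-\Gamma|\tau|}}{1+\sqrt{1-\E e^{-\lambda|\tau|}}},\qquad
1-V_0\simeq(2/\pi)^{1/4}\sqrt{\lambda\sigma}\quad(\sigma\to0).
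\end{equation}
Let $V_*$ be the supremum of $V$ over all laser intensities and all passive, time-invariant, polarisation-independent linear networks between the sources and the two detectors. Our main result is that, as $\sigma\to0$ at fixed $\Gamma$ and $\lambda$,
\begin{equation}\label{main}
\frac{3}{4^{1/3}}-o(1)\;\le\;\frac{1-V_*}{(\Gamma\lambda\sigma^2)^{1/3}}\;\le\;1.918+o(1),
\end{equation}
where $3/4^{1/3}=1.8898\ldots$

An idealized picture, made exact below, shows where the gain comes from. Suppose the two detectors see the emitter through temporal weights $f(t)$ and $h(t)$ that last a short time $w$. The emitter can supply both photons only if it is re-excited at some moment $r$ between their emission times $t_1$ and $t_2$. The pump keeps a record of $r$, but nothing records $t_1$, $t_2$ or which photon reached which detector. The amplitude for each $r$ is therefore
\begin{equation}\label{ideal}
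\int_{t_1<r}\int_{t_2>r}\psi(t_1,t_2)\,dt_1dt_2,\qquad \psi=f(t_1)h(t_2)+h(t_1)f(t_2).
\end{equation}
Now choose $f=e^{i\pi t/w}$ and $h=e^{-i\pi t/w}$ for $|t|<w/2$. Then $\psi=2\cos[\pi(t_2-t_1)/w]$, and the integral vanishes for \emph{every} $r$. A timing error upsets this cancellation only at second order, leaving $g\sim\lambda\sigma^2/w$ in place of $g\sim\lambda\sigma$. The price is a loss of overlap of order $\Gamma w$, since the detectors see different modes. The sum $\Gamma w+\sigma\sqrt{\lambda/w}$ is smallest for $w\propto\sigma^{2/3}$.

We now set up the exact problem. In any allowed network, a mode reaching a detector carries a filtered copy of the emitter field $\hat e(t)$, a multiple of the laser amplitude, and vacuum. If the detectors collect several modes, $C_\parallel$ and $C_\perp$ are sums over pairs of modes. Then $V$ is a weighted mean of the visibilities of the pairs, so it is enough to treat one pair. If either mode lacks laser light its visibility is zero. Otherwise we rescale the two fields to $A+\alpha e^{i\phi}$ and $B-\alpha e^{i\phi}$, where
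\[
A=\int f(t)\hat e(t)\,dt,\qquad B=\int h^\tau(t)\hat e(t)\,dt,\qquad h^\tau(t)=h(t+\tau).
\]
Averaging over the laser phase $\phi$ gives
\begin{subequations}
\begin{gather}
C_\parallel=G+\alpha^2D+\alpha^4,\qquad C_\perp=G+\alpha^2N+\alpha^4,\\
G=\E\langle B^\dagger A^\dagger AB\rangle,\quad
D=\E\langle(A-B)^\dagger(A-B)\rangle,\quad N=n_f+n_h,
\end{gather}
\end{subequations}
with $n_f=\langle A^\dagger A\rangle$ and $n_h=\langle B^\dagger B\rangle$. A positive visibility requires $D<N$. It is then largest at $\alpha^2=\sqrt G$, where
\begin{equation}\label{vis}
1-V=\frac{\xi+\zeta}{1+\zeta},\qquad \xi=\frac DN,\qquad \zeta=\frac{2\sqrt G}{N}.
\end{equation}
Thus $\xi$ measures mode mismatch and $\zeta$ measures multi-photon error.

To evaluate these quantities we measure time in units of $\tau_{coh}$, so that $\Gamma=1$ and $0<\lambda\le2$, and normalize $\hat e$ to unit flux. The quantum regression theorem, with the time ordering appropriate to output fields \cite{Gardiner85}, gives $\langle\hat e^\dagger(s)\hat e(t)\rangle=e^{-|t-s|}$. For $t_1<t_2$ and $s_1<s_2$ it gives
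\begin{equation}\label{four}
\langle\hat e^\dagger(s_1)\hat e^\dagger(s_2)\hat e(t_2)\hat e(t_1)\rangle
=e^{-|t_1-s_1|}\,[1-e^{-\lambda(y-x)}]_+\,e^{-|t_2-s_2|},
\end{equation}
where $x=\max(t_1,s_1)$, $y=\min(t_2,s_2)$ and $[\cdot]_+$ is the positive part. The three factors describe, in order, the decay of a coherence, repopulation from the ground state, and the decay of a second coherence. If $y<x$ the emitter is lowered twice without being repopulated, which gives zero. Define
\begin{subequations}
\begin{gather}
f_-(u)=\int_{-\infty}^{u}f(t)e^{t-u}dt,\qquad f_+(v)=\int_v^\infty f(t)e^{v-t}dt,\\
\Psi(u,v)=f_-(u)h^\tau_+(v)+h^\tau_-(u)f_+(v),
\end{gather}
\end{subequations}
with $h_\pm$ defined like $f_\pm$. The rate $G$ is the average of the integral of (\ref{four}) against $\psi^*(s_1,s_2)\psi(t_1,t_2)$, with $h^\tau$ in place of $h$. Write the middle factor of (\ref{four}) as $\lambda\int_{x<r<y}e^{-\lambda(y-r)}dr$, and for $x<r<y$ use the identities
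\begin{align*}
e^{-|t_1-s_1|}&=e^{t_1+s_1-2r}+2\int_x^r e^{t_1+s_1-2u}du,\\
e^{-\lambda(y-r)}e^{-|t_2-s_2|}&=e^{2r-t_2-s_2}+(2-\lambda)\int_r^y e^{-\lambda(v-r)}e^{2v-t_2-s_2}dv.
\end{align*}
In each of the four resulting terms the $t$ and $s$ integrals factorize into $|\Psi|^2$. Collecting the terms,
\begin{equation}\label{G}
G=\lambda\,\E\int|\Psi(r,r)|^2dr+\E\iint_{u<v}k(v-u)\,|\Psi(u,v)|^2\,du\,dv,
\end{equation}
where
\[
k(t)=2\lambda+\lambda(2-\lambda)e^{-\lambda t}+2(2-\lambda)(1-e^{-\lambda t})=4-(2-\lambda)^2e^{-\lambda t}.
\]
Note that $\lambda(4-\lambda)\le k\le4$. The first term of (\ref{G}) is the exact form of the process in (\ref{ideal}). As a check, setting $f=h=\delta(t)$ returns $G=1-\E e^{-\lambda|\tau|}$, and (\ref{vis}) then reduces to (\ref{old}).

It is convenient to describe the filters by $p=f_-+f_+$ and $q=h_-+h_+$. Differentiation gives $f_\pm=(p\pm p')/2$ and $f=(p-p'')/2$. Let $\|\cdot\|$ be the $L^2$ norm and $\|p\|_H^2=\|p\|^2+\|p'\|^2$. The first identity above with $r\to\infty$, together with its mirror image, gives
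\begin{subequations}\label{pq}
\begin{gather}
n_f=2\|f_-\|^2=2\|f_+\|^2=\tfrac12\|p\|_H^2,\qquad D=\tfrac12\E\|p-q^\tau\|_H^2,\\
\intertext{and direct substitution gives}
\Psi(r,r)=\tfrac12\left[pq^\tau-p'(q^\tau)'\right].
\end{gather}
\end{subequations}
The probability density of $\tau$ is at most $\rho=1/(\sqrt{2\pi}\sigma)$, so any two functions obey
\begin{equation}\label{dens}
\E\int|\varphi_1(r)|^2|\varphi_2(r+\tau)|^2dr\le\rho\,\|\varphi_1\|^2\|\varphi_2\|^2 .
\end{equation}
Hence $N$, $D$ and $G$ are continuous in $p$ and $q$ in the norm $\|\cdot\|_H$. This norm is finite for every bounded transfer function, so in proving limits on $V$ we may assume that $p$ and $q$ are smooth and compactly supported.

We are now able to construct the filters. Let $\theta(r)$ be a non-decreasing Lipschitz function that rises from $0$ to $\pi$ over a finite interval, with $\theta(-r)=\pi-\theta(r)$. Set
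\begin{equation}\label{design}
p(r)=\exp\int_0^r e^{i\theta(t)}dt,\qquad q=p^*,\qquad
f=h^*=-\tfrac i2\,(\theta'+2\sin\theta)\,e^{i\theta}p .
\end{equation}
Since $|p'|=|p|$, the amplitude $\Psi(r,r)$ vanishes identically at $\tau=0$, for any amount of dephasing. The responses $f$ and $h$ are bounded and of finite duration, so after a common delay and attenuation they are causal and passive. The phase of $p$ is $\chi(r)=\int_0^r\sin\theta$. We assume that $\chi_0=\chi(\infty)\le\pi/2$, which holds for all short filters. Because $p(-r)=p(r)^*$, we have $\int f=\int h=\frac12\int p>0$, so both filters pass the laser equally. The required network is therefore an ordinary 50/50 coupler with one filter in each output.

To bound the mismatch, put $a=\int\sin^2\theta\,dr$ and $b=\int\theta'^2dr$. Since $e^{-|r|}\le|p|\le1$, we have $n_f=n_h=n=\|p\|^2\ge1$. Writing $p=X+iY$ gives $p-q^\tau=(X-X^\tau)+i(Y+Y^\tau)$, and so $2D\le\sigma^2\|p'\|_H^2+4\|Y\|_H^2$. The two norms satisfy
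\begin{align*}
\|p'\|_H^2&=\int|p|^2(2+\theta'^2+2\theta'\sin\theta)\,dr\le2n+b+4,\\
\|Y\|_H^2&=\int|p|^2\left[\sin^2\chi+\sin^2(\theta+\chi)\right]dr\le a+2n\chi_0^2,
\end{align*}
where the second line uses $\cos\theta\sin\chi\le0$. Therefore
\begin{equation}\label{xi}
\xi\le a+2\chi_0^2+\tfrac14\sigma^2(b+6).
\end{equation}
For the multi-photon error, $|\Psi(r,r)|\le\frac12|\theta(r+\tau)-\theta(r)|$, so the first term of (\ref{G}) is at most $\lambda\sigma^2b/4$. For the second term note that $|f_-|=|h_-|\le\sin(\theta/2)$ and $|f_+|=|h_+|\le\cos(\theta/2)$. Let $U_1$ and $U_2$ be independent random variables with cumulative distribution $\sin^2(\theta/2)$. Bounding the squared sum in $|\Psi|^2$ by twice the sum of squares gives
\[
\iint_{u<v}|\Psi|^2\le\overline{[U_2-U_1-\tau]_+^2}+\overline{[U_1-U_2+\tau]_+^2}=2\,\mathrm{Var}\,U_1+\tau^2,
\]
where the bar averages over $U_1$ and $U_2$. The simplest choice is $\theta=\pi/2+\pi r/w$ for $|r|\le w/2$. It has $a=w/2$, $b=\pi^2/w$, $\chi_0=w/\pi$ and $\mathrm{Var}\,U_1=(1/4-2/\pi^2)w^2$. Using $k\le4$ and $\zeta^2\le G$, we obtain for every $\sigma$ and every $w\le\pi^2/2$
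\begin{subequations}\label{finite}
\begin{align}
\xi&\le\frac w2+\frac{2w^2}{\pi^2}+\frac{\sigma^2}{4}\left(\frac{\pi^2}{w}+6\right),\\
\zeta^2&\le\frac{\pi^2\lambda\sigma^2}{4w}+\left(2-\frac{16}{\pi^2}\right)w^2+4\sigma^2 .
\end{align}
\end{subequations}
Taking $w\propto\sigma^{2/3}$ proves that $1-V=O(\sigma^{2/3})$. Table~\ref{tab} shows that these bounds already improve on (\ref{old}) at finite jitter. For small $w$ the filters approach the pair in our idealized picture. These are two sinc-shaped passbands, detuned from the line by $\pm1/(2w)$ in ordinary frequency, and each transmits the line at $4/\pi^2$ of its peak value.

\begin{table}
\caption{\label{tab}Visibility shortfall for an emitter without pure dephasing ($\Gamma=\lambda/2$). The second column is the previous optimum (\ref{old}). The last column is the rigorous bound from (\ref{vis}) and (\ref{finite}), rounded upwards. For $1/\lambda=10$~ns the middle row corresponds to $\sigma=10$~ps, $w=160$~ps and detunings of $\pm3.1$~GHz.}
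\begin{ruledtabular}
\begin{tabular}{cccc}
$\lambda\sigma$ & $1-V_0$ & $\Gamma w$ & $1-V$ with filters\\ \hline
$10^{-2}$ & 8.5\% & 0.04 & $\le7.9\%$\\
$10^{-3}$ & 2.8\% & 0.008 & $\le1.8\%$\\
$10^{-4}$ & 0.89\% & 0.0018 & $\le0.38\%$\\
\end{tabular}
\end{ruledtabular}
\end{table}

To obtain the prefactor in (\ref{main}), let $\theta$ be a fixed function of $r/w$. The product $ab$ does not depend on $w$, and we choose $w$ so that $\lambda\sigma^2b=16a^2$. Then $a=(ab/16)^{1/3}(\lambda\sigma^2)^{1/3}$, and (\ref{xi}) gives $\xi\le a+O(w^2)$. In the second term of (\ref{G}) rescale $u$ and $v$ by $w$. As $\sigma\to0$ we have $\tau/w\to0$, $p\to1$ and $k\to\lambda(4-\lambda)$. Also $|\Psi|\le2$, and for $u<v$ it vanishes outside a square of side $O(w+|\tau|)$. By dominated convergence this term equals $\lambda(4-\lambda)c+o(w^2)$, where
\[
c=\tfrac14\iint_{u<v}\left\{1-\cos\theta(u)+\cos\theta(v)-\cos[\theta(v)-\theta(u)]\right\}^2du\,dv .
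\]
The first term of (\ref{G}) is at most $4a^2$, so
\begin{equation}\label{pref}
\frac{1-V}{(\lambda\sigma^2)^{1/3}}\le\left(\frac{ab}{16}\right)^{1/3}\left[1+\sqrt{4+\lambda(4-\lambda)\frac{c}{a^2}}\,\right]+o(1).
\end{equation}
The linear profile has $ab=\pi^2/2$ and $c=(5/16-3/\pi^2)w^2$. Since $\lambda(4-\lambda)\le4$, its prefactor is at most $2.05$. A better profile is $\theta=2\arctan e^{r/w}$, for which $\theta'=\sin\theta/w$, $a=2w$ and $b=2/w$. With the variables $x=\theta(u)/2$, $y=[\pi-\theta(v)]/2$ and $s=x+y$,
\begin{align*}
\frac{c}{4w^2}&=\iint_{\substack{x,y>0\\ x+y<\pi/2}}\tan x\tan y\cos^2(x+y)\,dx\,dy\\
&=\int_0^{\pi/2}\cos^2s\,(s+2\cot s\,\ln\cos s)\,ds=\frac14-\frac{\pi^2}{48}.
\end{align*}
To give this profile a finite duration we cut it at $|r|=Lw$ and join it linearly to $0$ and $\pi$ over a further length $w$. Its tails are exponential, so $a$, $b$ and $c$ converge to the stated values as $L\to\infty$. The prefactor is then at most $4^{-1/3}(1+\sqrt{5-\pi^2/12})<1.918$, which proves the right-hand inequality in (\ref{main}). For strong dephasing, $\lambda/\Gamma\to0$, the prefactor in (\ref{pref}) tends to exactly $3/4^{1/3}$.

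We turn to the left-hand inequality, which must hold for filters of any shape and duration. The first step is to show that high visibility forces $p$ towards its unfiltered form $e^{-|r|}$. Take any sequence of networks with $\sigma\to0$ and $V\to1$, scaled so that $N=2$. By (\ref{vis}), $D=2\xi\to0$ and $G=\zeta^2\to0$. For each network choose a value of $\tau$ at which the sum of the two quantities being averaged in $D$ and $G$ is at most $D+G$. For these values $\|p-q^\tau\|_H\to0$. It follows that $n_f\to1$ and that $\Psi(u,v)-2f_-(u)f_+(v)\to0$ in $L^2$. Since $k\ge\lambda(4-\lambda)>0$, equation (\ref{G}) implies
\[
\iint_{u<v}|f_-(u)|^2|f_+(v)|^2\,du\,dv\to0 .
\]
Place the time origin where $\int_{-\infty}^0|f_-|^2=\int_0^\infty|f_+|^2$, and call the common value $\epsilon$. The double integral is at least $\epsilon^2$, so $\epsilon\to0$. Integrating $(|p|^2)'=2(|f_+|^2-|f_-|^2)$ over $r>0$ gives $|p(0)|^2=n_f-4\epsilon$, and an integration by parts gives
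\[
\|p-p(0)e^{-|r|}\|_H^2=\|p\|_H^2-2|p(0)|^2=8\epsilon .
\]
After removing a common phase from $p$ and $q$ we conclude that $\|p-e^{-|r|}\|_H\to0$.

The second step extracts the cost of the jitter. Write $\tau=\tau_2-\tau_1$, where $\tau_1$ and $\tau_2$ are independent Gaussians of variance $\sigma^2/2$. By translation invariance we may replace $(p,q^\tau)$ with $(p^{\tau_1},q^{\tau_2})$ in (\ref{G}) and (\ref{pq}). Let $P=\E p^{\tau_1}$ and $Q=\E q^{\tau_2}$. Jensen's inequality gives
\begin{equation}\label{jensen}
\|P-Q\|_H^2\le2D=4\xi .
\end{equation}
Gaussian smoothing is a contraction that tends strongly to the identity, so $P$ and $Q$ both tend to $e^{-|r|}$ in $\|\cdot\|_H$. They also converge uniformly, by the inequality $\sup|\varphi|^2\le\|\varphi\|\,\|\varphi'\|$. For any function $\Phi(\tau_1,\tau_2)$, Bessel's inequality for the orthogonal set $\{1,\tau_1,\tau_2\}$ and Gaussian integration by parts give
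\[
\E|\Phi|^2\ge|\E\Phi|^2+\frac{\sigma^2}{4}\left(|\E(\partial_1+\partial_2)\Phi|^2+|\E(\partial_1-\partial_2)\Phi|^2\right).
\]
We apply this to $\Phi=\Psi(r,r)$ and drop the second term of (\ref{G}). With $R=PQ-P'Q'$, $W=P'Q''-P''Q'$ and $W_0=P'Q-PQ'$, the result is
\[
\zeta^2\ge\frac\lambda4\left(\|R\|^2+\frac{\sigma^2}{4}\|R'\|^2+\frac{\sigma^2}{4}\|W+W_0\|^2\right).
\]
The first two terms in the bracket sum to at least $\sigma\|R\|\,\|R'\|\ge\sigma\sup|R|^2$, and $\|W_0\|$ stays bounded. Hence
\begin{subequations}
\begin{align}
\zeta&\ge\tfrac12\sqrt{\lambda\sigma}\,\sup|R|,\label{Rb}\\
\zeta&\ge\tfrac14\sqrt\lambda\,\sigma\|W\|-O(\sigma).\label{Wb}
\end{align}
\end{subequations}

The first of these bounds explains why the two filters must differ. Suppose $h$ is a multiple of $f$, as it is for any filtering placed before a frequency-independent coupler. Then $Q=\kappa P$ with $\kappa\to1$. At the maximum of $|P|$ the ratio $P'/P$ is purely imaginary, so there $|R|\ge|\kappa|\,|P|^2\to1$. Every such arrangement therefore obeys
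\begin{equation}
1-V\ge\left[\tfrac12-o(1)\right]\sqrt{\lambda\sigma},
\end{equation}
and can improve on (\ref{old}) by at most a constant factor.

For general networks we need only consider sequences with $1-V=O(\sigma^{2/3})$. Then (\ref{Rb}) gives $\sup|R|=O(\sigma^{1/6})$, so $P'Q'=PQ-R\to e^{-2|r|}$ uniformly. Along a subsequence, $P'$ and $Q'$ also tend to $-\mathrm{sgn}(r)e^{-|r|}$ almost everywhere. Both must therefore reverse sign near the origin while their product stays close to one. We bound the cost of this by a total derivative, in the manner of Bogomol'nyi's bound on the energy of a kink \cite{Bogomolnyi76}. Choose a small $\ell>0$ such that $P'$ and $Q'$ converge at $r=\pm\ell$. On $[-\ell,\ell]$ the principal square root of $P'Q'$ is eventually smooth, and
\[
\frac{d}{dr}\,\frac{P'+Q'}{\sqrt{P'Q'}}=-\frac{(P'-Q')\,W}{2\,(P'Q')^{3/2}} .
\]
The differentiated quantity tends to $2$ at $-\ell$ and to $-2$ at $\ell$. Integrating and using the Cauchy--Schwarz inequality gives $\|P'-Q'\|\,\|W\|\ge8e^{-3\ell}-o(1)$. With (\ref{jensen}) and (\ref{Wb}) this becomes
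\[
\zeta\ge\left[e^{-3\ell}-o(1)\right]\sigma\sqrt{\lambda/\xi}-O(\sigma).
\]
For positive $\xi$ and $z$ we have $\xi+z/\sqrt\xi\ge3(z^2/4)^{1/3}$. Thus
\[
\xi+\zeta\ge3\left[e^{-2\ell}-o(1)\right](\lambda\sigma^2/4)^{1/3}.
\]
Since $1+\zeta\to1$ and $\ell$ can be arbitrarily small, this completes the proof of (\ref{main}).

Finally, the same formula settles the opposite limit of slow detectors. Integrating $(qp^*)'=2(h_+f_+^*-h_-f_-^*)$ gives
\[
2\int_u^\infty h_+f_+^*\,dv=2\int_u^\infty h_-f_-^*\,dv-q(u)p^*(u),
\]
and likewise for the pairs $(f,f)$ and $(h,h)$. We expand $|\Psi|^2$ in the part of (\ref{G}) that comes from the constant $4$ in $k$, and apply these relations. With $m=\langle A^\dagger B\rangle=2\int f_-^*h_-^\tau$, we obtain $G=n_fn_h+\E|m|^2-K$, where
\[
K=\E\left[2\int|f_-q^\tau+h_-^\tau p|^2dr+(2-\lambda)^2\iint_{u<v}e^{-\lambda(v-u)}|\Psi|^2du\,dv-\lambda\int|\Psi(r,r)|^2dr\right].
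\]
By (\ref{pq}) and (\ref{dens}), the first two terms are at most $8\rho\,n_fn_h$ and $(2-\lambda)^2\rho\,n_fn_h/\lambda$. Restoring units, $K\le\beta\,n_fn_h$ with $\beta=(2+\lambda/\Gamma)^2/(\sqrt{2\pi}\lambda\sigma)$. Now $N-D=2\,\mathrm{Re}\,\E m$ and $N\ge2\sqrt{n_fn_h}$. For $\beta\le1$, equation (\ref{vis}) therefore gives $V\le\mu/(1+\sqrt{1-\beta+\mu^2})$, where $\mu=|\E m|/\sqrt{n_fn_h}\le1$. This expression increases with $\mu$. Conversely, take $p=q=\sqrt\varepsilon\,\varphi(\varepsilon r)$ with $\varphi$ smooth and compactly supported. As $\varepsilon\to0$ we have $D\to0$ and $K=O(\varepsilon)$, so $\xi\to0$ and $\zeta\to\sqrt2$. This is the known thermal character of narrowly filtered light \cite{Tudela13,Lopez22}. Together these give
\begin{equation}
\sqrt2-1\le V_*\le\frac{1}{1+\sqrt{2-\beta}}\qquad(\beta\le1).
\end{equation}
No passive network exceeds a visibility of $1/2$ once $\beta\le1$, and $V_*\to\sqrt2-1$ as $\sigma\to\infty$.

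These results are analytical and have not been tested experimentally. The gain over (\ref{old}) is unbounded but grows slowly, as $\sigma^{-1/6}$, and it costs some count rate in the filters. Background light and dark counts must add less to $g^{(2)}(0)$ than the jitter does. The apparatus of Ref.~\cite{Bennett09} lies between our two limits, and comparing leading terms suggests that its strongly dephased dot would benefit only for $\sigma$ of order 1~ps. The natural candidates are nearly lifetime-limited emitters with lifetimes of several nanoseconds, measured with superconducting detectors. Our bounds do not cover coherent or pulsed driving, or time-dependent optics. For the sources and coincidence measurement considered here, they show that passive linear optics can give nothing beyond the exponent $2/3$.

\begin{thebibliography}{99}
\bibitem{Bennett09} A. J. Bennett, R. B. Patel, C. A. Nicoll, D. A. Ritchie and A. J. Shields, Interference of dissimilar photon sources, Nature Phys. \textbf{5}, 715 (2009).
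\bibitem{Hong87} C. K. Hong, Z. Y. Ou and L. Mandel, Phys. Rev. Lett. \textbf{59}, 2044 (1987).
\bibitem{Stevenson13} R. M. Stevenson \emph{et al.}, Nature Commun. \textbf{4}, 2859 (2013).
\bibitem{Deng19} Y.-H. Deng \emph{et al.}, Phys. Rev. Lett. \textbf{123}, 080401 (2019).
\bibitem{Padron21} A. Padr\'on-Brito \emph{et al.}, Phys. Rev. Research \textbf{3}, 033287 (2021).
\bibitem{Lam25} H. Lam \emph{et al.}, Optimizing the quantum interference between single photons and local oscillator with photon correlations, arXiv:2504.12111.
\bibitem{Tsujimoto20} Y. Tsujimoto, K. Wakui, M. Fujiwara, M. Sasaki and M. Takeoka, Ultra-fast Hong-Ou-Mandel interferometry via temporal filtering, arXiv:2009.00255.
\bibitem{Baghdasaryan26} B. Baghdasaryan \emph{et al.}, Asynchronous multi-photon interference for quantum networks, arXiv:2602.21050.
\bibitem{Sbresny25} F. Sbresny \emph{et al.}, Selective filtering of multi-photon events from a single-photon emitter, arXiv:2506.22378.
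\bibitem{Lopez18} J. C. L\'opez Carre\~no, E. Zubizarreta Casalengua, F. P. Laussy and E. del Valle, Joint subnatural-linewidth and single-photon emission from resonance fluorescence, arXiv:1802.04771.
\bibitem{Lopez22} J. C. L\'opez Carre\~no, E. Zubizarreta Casalengua, B. Silva, E. del Valle and F. P. Laussy, Loss of antibunching, arXiv:2108.03226.
\bibitem{Kamide15} K. Kamide, S. Iwamoto and Y. Arakawa, Eigenvalue decomposition method for photon statistics of frequency filtered fields and its applications to quantum dot emitters, arXiv:1505.04900.
\bibitem{Tudela13} A. Gonz\'alez-Tudela, F. P. Laussy, C. Tejedor, M. J. Hartmann and E. del Valle, Two-photon spectra of quantum emitters, New J. Phys. \textbf{15}, 033036 (2013); arXiv:1211.5592.
\bibitem{Gardiner85} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Bogomolnyi76} E. B. Bogomol'nyi, Sov. J. Nucl. Phys. \textbf{24}, 449 (1976).
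\end{thebibliography}

\end{document}
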